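# A short proof of the Helton–Howe trace formula on weighted Bergman and Hardy spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tang, Wang and Zheng proved the Helton–Howe trace formula for Toeplitz operators with $C^2$ symbols on the Hardy space and on all standard weighted Bergman spaces of the ball. We give a short, elementary proof that treats these spaces together and needs only $C^{1,\alpha}$ symbols. The antisymmetric sum is trace class because $2n$ vectors tangent to a sphere in $\mathbb R^{2n}$ are linearly dependent. Its trace is a telescoping sum. The same tools give their asymptotic formula for the Connes–Chern character, for $C^1$ symbols.

## 1. Introduction

Let $B$ be the open unit ball of $\mathbb C^n$. Write $z_j=x_{2j-1}+ix_{2j}$ and orient $B$ by $dx_1\wedge\dots\wedge dx_{2n}$. Let $dm$ be Lebesgue measure and $dA$ surface measure on $\partial B$. Put $\rho(z)=1-|z|^2$.

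Fix $t\ge-1$ and put $\nu=n+1+t$. For $t>-1$ let
$$d\mu=c_t\,\rho^t\,dm,\qquad c_t=\frac{\Gamma(\nu)}{\pi^n\Gamma(t+1)}.$$
For $t=-1$ let $\mu$ be normalized surface measure on $\partial B$. Let $H$ be the closure of the holomorphic polynomials in $L^2(\mu)$. This is the weighted Bergman space if $t>-1$ and the Hardy space if $t=-1$. Let $P$ be the orthogonal projection onto $H$. We identify functions with multiplication operators and set
$$T_f=Pf|_H,\qquad \sigma(f,g)=T_fT_g-T_{fg}.$$

For an expression $\Phi$ depending on $f_1,\dots,f_{2n}$, write
$$\operatorname{Alt}\Phi=\sum_{\tau\in S_{2n}}\operatorname{sgn}(\tau)\,\Phi(f_{\tau(1)},\dots,f_{\tau(2n)}).$$
The antisymmetric sum is
$$W=[T_{f_1},\dots,T_{f_{2n}}]=\operatorname{Alt}\,(T_{f_1}\cdots T_{f_{2n}}).$$
Schatten norms are denoted by $\|\cdot\|_p$.

**Theorem A.** *Let $n\ge1$, $t\ge-1$, $0<\alpha\le1$ and $f_1,\dots,f_{2n}\in C^{1,\alpha}(\overline B)$. Then $W$ is trace class, with*
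$$\|W\|_1\le C(n,t,\alpha)\prod_{j=1}^{2n}\|f_j\|_{C^{1,\alpha}},\tag{1}$$
*and*
$$\operatorname{Tr}W=\frac{n!}{(2\pi i)^n}\int_B df_1\wedge\dots\wedge df_{2n}.\tag{2}$$

Since $C^2(\overline B)\subset C^{1,1}(\overline B)$, this contains the main theorem of Tang, Wang and Zheng [11, Theorem 1.2 = Theorem 8.1].

To state the second result, write $\partial_j=\partial/\partial z_j$ and $\bar\partial_j=\partial/\partial\bar z_j$, and put
$$b(f,g)=\sum_{j,k=1}^n(\delta_{jk}-z_j\bar z_k)\,\partial_jf\,\bar\partial_kg .$$

**Theorem B.** *Let $p>n$ be an integer and $f_1,g_1,\dots,f_p,g_p\in C^1(\overline B)$. Then*
$$\lim_{t\to\infty}t^{p-n}\operatorname{Tr}\big(\sigma(f_1,g_1)\cdots\sigma(f_p,g_p)\big)=\frac{(-1)^p}{\pi^n}\int_B\prod_{j=1}^p b(f_j,g_j)\;\rho^{\,p-n-1}\,dm.\tag{3}$$

The Connes–Chern character studied in [11] is a difference of two such traces, and the bidifferential operator called $C_1$ there is $-\rho\,b/n$. So Theorem B contains the other main result of that paper, [11, Theorem 1.3].

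### Previous results

Helton and Howe proved (2) for smooth symbols, on the disc in [4] and on the unweighted Bergman space and the Hardy space of the ball in [5]. Their proof on the ball uses pseudodifferential calculus.

Tang, Wang and Zheng [11] obtained all $t\ge-1$ and $C^2$ symbols. Theirs is the only proof in this generality that we know. It uses integration formulas from the companion paper [12] to build a quantization expansion with Schatten-norm remainder estimates. It then shows that the trace is unchanged when $t$ is replaced by $t+1$, and computes the limit as $t\to\infty$. The Hardy space requires separate arguments.

Among related results, Misra, Pramanick and Sinha [9] computed the trace for the coordinate functions on weighted Bergman spaces. Fang, Wang and Xia [3] proved the formula with polynomial symbols on a class of submodules. On the Hardy space of the disc, much rougher symbols are known to be admissible; see [6, §2.2].

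### What is new

The main contribution is the proof of Theorem A in Sections 2–4. It works at one fixed $t$ and makes no distinction between Hardy and Bergman spaces. It needs no pseudodifferential operators, no comparison of weights and no limit in $t$. For $n\ge2$ it also lowers the known regularity requirement from $C^2$ to $C^{1,\alpha}$.

Section 5 proves Theorem B, lowering $C^2$ to $C^1$. It is not needed for Theorem A. We use no result of [11] or [12]. We do not reprove their intermediate theorems on quantization expansions and partial antisymmetrizations, which our proof bypasses.

Several ingredients have antecedents.

- Treating $[f,P]$ as a differential is due to Connes [1]. Estimating the Schatten norms of commutators by the size of their kernels is classical; compare [7].
- Cancellation by counting tangential directions appears in [11, §7]. Here it follows directly from Taylor's formula.
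- The boundary bracket associated with $b$ appears in the Dixmier trace formulas of [2].
- Finite-rank cutoffs are used to estimate antisymmetric sums in [9]. Lemma 3 below is an elementary analogue of the trace-defect formulas of pseudodifferential analysis, as in [8].

### Standard facts

We use Hölder's inequality for Schatten norms and the following form of Schur's test. Suppose a kernel is bounded in modulus by a symmetric kernel $\kappa\ge0$, and $\int\kappa(z,w)\phi(w)\,d\mu(w)\le M\phi(z)$ for some $\phi>0$. Then the associated operator on $L^2(\mu)$ has norm at most $M$.

The monomials are orthogonal in $H$, with $\|z^\beta\|^2=\beta!/(\nu)_{|\beta|}$, where $(\nu)_k=\Gamma(\nu+k)/\Gamma(\nu)$. Equivalently, the reproducing kernel is
$$K(z,w)=(1-\langle z,w\rangle)^{-\nu}=\sum_{k\ge0}\frac{(\nu)_k}{k!}\langle z,w\rangle^k\tag{4}$$
(see [13]). The $k$-th term is the kernel of the projection $E_k$ onto the space $H_k$ of homogeneous holomorphic polynomials of degree $k$. We set $E_k=0$ for $k<0$. From now on, "polynomial" means a polynomial in $z$ and $\bar z$.

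## 2. The antisymmetric sum is trace class

In this section constants may depend on $t$. Put $\Delta=\Delta(z,w)=|1-\langle z,w\rangle|$. For $z,w\in\overline B$,
$$|z-w|^2\le2\Delta,\qquad \rho(z)\le2\Delta,\qquad|\langle z-w,z\rangle|\le\rho(z)+\Delta\le3\Delta.\tag{5}$$

For $c>0$, say that an integral operator on $L^2(\mu)$ has *type $c$* if its kernel is bounded in modulus by $M\Delta^{c-\nu}$ for some $M$.

**Lemma 1.** *If $X$ has type $c$ with constant $M$, then $\|X\|_p\le CM$ for every finite $p\ge2$ with $p>n/c$.*

*Proof.* Let $z\in\overline B$, $0<r\le1$ and $a=(1-r)z$. If $\Delta(z,w)\le r$, then $\Delta(a,w)\le2r$. Hence
$$\mu\{w:\Delta(z,w)\le r\}\le(2r)^{2\nu}\int|K(w,a)|^2\,d\mu(w)=(2r)^{2\nu}K(a,a)\le4^\nu r^\nu.\tag{6}$$
The resulting bound holds trivially for $r>1$. The set in (6) is empty unless $\rho(z)\le2r$, and
$$\mu\{\rho\le2r\}\le Cr^{t+1}=Cr^{\nu-n}.$$

For $r=2,1,\frac12,\dots$, let $X_r$ be obtained by restricting the kernel of $X$ to the set $r/2<\Delta\le r$. There the kernel is at most $CMr^{c-\nu}$ in modulus. Schur's test with $\phi=1$, and integration of the squared kernel, give
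$$\|X_r\|\le CMr^c,\qquad\|X_r\|_2^2\le CM^2r^{2c-2\nu}\,r^\nu\,r^{\nu-n}=CM^2r^{2c-n}.$$
Therefore $\|X_r\|_p\le\|X_r\|^{1-2/p}\|X_r\|_2^{2/p}\le CMr^{c-n/p}$. Sum over $r$. ∎

Put $Q_f=[f,P]$, an operator on $L^2(\mu)$. If $f$ is Lipschitz, then $Q_f$ has the kernel
$$(f(z)-f(w))\,K(z,w),$$
and so has type $\frac12$ by (5).

This is also valid for $t=-1$, where $P$ itself is a singular integral. Indeed, as $s\uparrow1$ the operators $\sum_k s^kE_k$ converge strongly to $P$, and their kernels satisfy $|K(sz,w)|\le2^\nu\Delta^{-\nu}$. By (6), $\Delta^{1/2-\nu}$ is integrable in $w$. Dominated convergence gives the kernel formula on bounded functions, which are dense.

For $h\in H$ we have $Q_gh=(I-P)gh$, and for $u\perp H$ we have $Q_fu=-Pfu$. Thus
$$\sigma(f,g)=Q_fQ_g|_H.\tag{7}$$
The operation $\operatorname{Alt}$ annihilates any expression symmetric in two of its arguments. Under $\operatorname{Alt}$ we may therefore replace an adjacent pair $T_{f_j}T_{f_{j+1}}$ by $\sigma(f_j,f_{j+1})$. In particular,
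$$W=\operatorname{Alt}\,(Q_{f_1}\cdots Q_{f_{2n}})\big|_H.\tag{8}$$

**Proof of (1).** By multilinearity we may assume that the $f_j$ are real and $\|f_j\|_{C^{1,\alpha}}\le1$.

If $n=1$, then $|z-w|\le\Delta$. Each $Q_{f_j}$ therefore has type $1$ and is Hilbert–Schmidt by Lemma 1, and (8) gives (1).

Let $n\ge2$. Regard $z$ as a vector in $\mathbb R^{2n}$, with the real dot product, and put
$$a_j(z)=|z|^2\,\nabla f_j(z)-\big(z\cdot\nabla f_j(z)\big)\,z .$$
Write $a_{jk}$, $1\le k\le2n$, for the components of $a_j$. Each $a_j(z)$ is orthogonal to $z$, and $a_j(0)=0$. So *the vectors $a_1(z),\dots,a_{2n}(z)$ are linearly dependent at every point*.

We have $\nabla f_j-a_j=\rho\nabla f_j+(z\cdot\nabla f_j)z$. By (5), the dot product of this vector with $z-w$ is $O(\Delta)$. With $c=(1+\alpha)/2$, Taylor's formula and (5) now give
$$f_j(z)-f_j(w)=a_j(z)\cdot(z-w)+O(\Delta^{c}).$$
Also $a_{jk}(z)-a_{jk}(w)=O(\Delta^{\alpha/2})$. Hence the operators
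$$Q_{f_j}-\sum_ka_{jk}Q_{x_k}\qquad\text{and}\qquad[a_{jk},Q_{x_l}]\tag{9}$$
have type $c$.

Choose $q$ with $n/c<q<2n$, and define $p$ by $1/q+(2n-1)/p=1$. Then $q>2$ and $p>2n$. Lemma 1 bounds the $q$-norms of the operators (9) and the $p$-norms of the $Q_{f_j}$ and $Q_{x_k}$. By Hölder's inequality, any product of one operator (9), $2n-1$ operators $Q$, and some of the bounded functions $a_{jk}$ has trace norm at most $C$.

Replace the factors $Q_{f_j}$ by $\sum_ka_{jk}Q_{x_k}$ one at a time, and then move all the functions $a_{jk}$ to the left. Every error term is a product of the kind just described. Thus
$$Q_{f_1}\cdots Q_{f_{2n}}=\sum_{k_1,\dots,k_{2n}}a_{1,k_1}\cdots a_{2n,k_{2n}}\;Q_{x_{k_1}}\cdots Q_{x_{k_{2n}}}+R,\qquad\|R\|_1\le C.$$
After applying $\operatorname{Alt}$, the coefficient in the sum becomes $\det(a_{j,k_l})_{j,l}$. This determinant vanishes because its rows are linearly dependent. By (8), $W=(\operatorname{Alt}R)|_H$, which proves (1). ∎

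## 3. Polynomial symbols

On $H$, put
$$Z_j=T_{z_j},\qquad D=\sum_{k\ge0}(k+\nu)^{-1}E_k.$$
These operators are contractions, and $T_{\bar z^\beta z^\gamma}=Z^{*\beta}Z^\gamma$. The $Z_j$ commute with one another, as do the $Z_j^*$.

The formula for $\|z^\beta\|$ gives $Z_j^*=D\partial_j$ on holomorphic polynomials. The remaining commutators are
$$[Z_j,D]=DZ_jD,\qquad[D,Z_j^*]=DZ_j^*D,\qquad[Z_j,Z_k^*]=-D(\delta_{jk}-Z_jZ_k^*).\tag{10}$$
The first is immediate on homogeneous polynomials, and the second is its adjoint. For the third, subtract $Z_k^*Z_j=D(\delta_{jk}+Z_j\partial_k)$ from
$$Z_jZ_k^*=Z_jD\partial_k=DZ_j\partial_k+DZ_jZ_k^*.$$

Let $O_m$ stand for any finite linear combination of words in the letters $Z_j,Z_j^*,D$ in which each word contains at least $m$ letters $D$. The words and coefficients are required to be independent of $t$. Relations (10) give the following rule:

> *Reordering the letters of a word that contains $m$ letters $D$ changes it by $O_{m+1}$.*

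**Lemma 2.** *For polynomials $f,g$ and integers $k,l,m\ge0$:*

(a) $(D^lT_f+O_{l+1})(D^mT_g+O_{m+1})=D^{l+m}T_{fg}+O_{l+m+1}$.

(b) $\sigma(f,g)=-DT_{b(f,g)}+O_2$.

(c) $|\operatorname{Tr}(E_kO_m)|\le C(k+\nu)^{n-1-m}$, *with $C$ independent of $k$ and $t$.*

(d) $\displaystyle\operatorname{Tr}(E_kT_f)=\frac{(\nu)_k}{k!}\int f(z)\,|z|^{2k}\,d\mu(z)$.

*Proof.* Part (a) follows from the reordering rule.

For (b), it suffices to take $f=\bar z^\beta z^\gamma$ and $g=\bar z^{\beta'}z^{\gamma'}$. Then
$$\sigma(f,g)=Z^{*\beta}\,[Z^\gamma,Z^{*\beta'}]\,Z^{\gamma'}.$$
Expand by the Leibniz rule. For each pair $(j,k)$ there are $\gamma_j\beta'_k$ terms in which one $Z_j$ and one $Z_k^*$ have been replaced by $[Z_j,Z_k^*]$. By (10) and reordering, their sum is
$$-D\,T_{(\delta_{jk}-z_j\bar z_k)\,\partial_jf\,\bar\partial_kg}+O_2.$$

For (c), apply a word of length $\ell$ to a vector in $H_k$. Each intermediate vector lies in some $H_{k'}$ with $k'\ge\max(0,k-\ell)$. On that space $D$ has norm at most $(1+\ell)/(k+\nu)$. Now use $\dim H_k\le(k+\nu)^{n-1}$.

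For (d), sum $\langle fe,e\rangle$ over an orthonormal basis $\{e\}$ of $H_k$ and use (4). ∎

Let $L=\sum_j(z_j\partial_j-\bar z_j\bar\partial_j)$.

**Lemma 3.** *Fix $t\ge-1$. If $f,g$ are polynomials and $Y=D^{n-1}T_g+O_n$, then*
$$\lim_{N\to\infty}\sum_{k=0}^N\operatorname{Tr}\big(E_k[T_f,Y]\big)=-\frac1{2\pi^n}\int_{\partial B}(Lf)\,g\,dA.$$

*Proof.* Put $s_k=\operatorname{Tr}(E_kT_fY)$ for $k\in\mathbb Z$. By Lemma 2(a) and (c), as $k\to\infty$,
$$s_k=(k+\nu)^{1-n}\operatorname{Tr}(E_kT_{fg})+O(1/k).$$
The measure $\frac{(\nu)_k}{k!}|z|^{2k}d\mu$ in Lemma 2(d) is rotation invariant. Its total mass is $\dim H_k\sim k^{n-1}/(n-1)!$, and its mass on any compact subset of $B$ tends to zero. Since $\partial B$ has area $2\pi^n/(n-1)!$, it follows that
$$s_k\longrightarrow s:=\frac1{2\pi^n}\int_{\partial B}fg\,dA.$$

By linearity we may take $f=\bar z^\beta z^\gamma$. Put $e=|\gamma|-|\beta|$. Then $Lf=ef$, and $T_fE_k=E_{k+e}T_f$ for all $k\in\mathbb Z$. Since $E_k$ has finite rank,
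$$\operatorname{Tr}(E_kYT_f)=\operatorname{Tr}(T_fE_kY)=s_{k+e}.$$
The sum in the lemma is therefore $\sum_{-\infty<k\le N}(s_k-s_{k+e})$. Because $s_k=0$ for $k<0$, it telescopes to $|e|$ terms with indices near $N$. Its limit is $-es$, as claimed. ∎

## 4. The value of the trace

**Proof of (2).** Every $f\in C^{1,\alpha}(\overline B)$ is a limit of polynomials in $C^{1,\alpha/2}(\overline B)$. Indeed, dilation and mollification give smooth functions that are bounded in $C^{1,\alpha}$ and converge to $f$ in $C^1$, hence in $C^{1,\alpha/2}$. Smooth functions are in turn $C^2$ limits of polynomials. By (1) with exponent $\alpha/2$, both sides of (2) are continuous multilinear forms on $C^{1,\alpha/2}$. So we may assume that the $f_j$ are polynomials.

A cyclic permutation of $2n$ objects is odd. Hence
$$2W=\operatorname{Alt}\,[T_{f_1},\,T_{f_2}\cdots T_{f_{2n}}]=\operatorname{Alt}\,[T_{f_1},Y],\qquad Y=T_{f_2}\,\sigma(f_3,f_4)\cdots\sigma(f_{2n-1},f_{2n}).$$
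By Lemma 2(a) and (b), $Y=D^{n-1}T_g+O_n$ with
$$g=(-1)^{n-1}f_2\prod_{j=2}^nb(f_{2j-1},f_{2j}).$$
For $n=1$ the products are empty. Since $W$ is trace class, $\operatorname{Tr}W=\sum_k\operatorname{Tr}(E_kW)$. Lemma 3 gives
$$\operatorname{Tr}W=\frac{(-1)^n}{4\pi^n}\int_{\partial B}\Theta\,dA,\qquad\Theta=\operatorname{Alt}\Big((Lf_1)\,f_2\prod_{j=2}^nb(f_{2j-1},f_{2j})\Big).\tag{11}$$

It remains to recognize the integrand. Let
$$\eta=\sum_{j=1}^{2n}(-1)^{j-1}f_j\,df_1\wedge\dots\wedge\widehat{df_j}\wedge\dots\wedge df_{2n},$$
so that $d\eta=2n\,df_1\wedge\dots\wedge df_{2n}$. We claim that on $\partial B$,
$$\Theta\,dA=(n-1)!\,i^n\,2^{1-n}\,\eta.\tag{12}$$

Both $L$ and $b$ are invariant under unitary changes of coordinates, so it suffices to check (12) at $z=(1,0,\dots,0)$. At that point
$$L=-i\,\frac{\partial}{\partial x_2},\qquad b(f,g)=\sum_{j=2}^n\partial_jf\,\bar\partial_jg.$$
Let $F$ be the column vector with entries $f_1,\dots,f_{2n}$. Expanding the product in (11) gives
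$$\Theta=\sum_{j_2,\dots,j_n=2}^n\det\big(LF,\,F,\,\partial_{j_2}F,\,\bar\partial_{j_2}F,\dots,\partial_{j_n}F,\,\bar\partial_{j_n}F\big).$$
Terms with a repeated index vanish. The other $(n-1)!$ terms are equal, since permuting pairs of columns does not change a determinant.

Passing from the columns $(LF,F)$ to $(F,F_{x_2})$ produces a factor $i$. Passing from $(\partial_jF,\bar\partial_jF)$ to $(F_{x_{2j-1}},F_{x_{2j}})$ produces a factor $i/2$. Thus
$$\Theta=(n-1)!\,i\,(i/2)^{n-1}\det\big(F,F_{x_2},F_{x_3},\dots,F_{x_{2n}}\big).$$
By expansion along its first column, this determinant is the value of $\eta$ on $(\partial/\partial x_2,\dots,\partial/\partial x_{2n})$. That is a positively oriented orthonormal frame of $\partial B$ at the chosen point, so (12) holds.

Finally, (11), (12) and Stokes' theorem give
$$\operatorname{Tr}W=\frac{(-1)^n}{4\pi^n}\,(n-1)!\,i^n\,2^{1-n}\cdot2n\int_Bdf_1\wedge\dots\wedge df_{2n}=\frac{n!}{(2\pi i)^n}\int_Bdf_1\wedge\dots\wedge df_{2n}.$$
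This completes the proof of Theorem A. ∎

## 5. The Connes–Chern asymptotics

In this section $t$ is large and constants are independent of $t$. Note that $c_t\sim t^n/\pi^n$. We need one uniform estimate in order to reduce to polynomials.

**Lemma 4.** *For Lipschitz $f$ and $h\in H$, we have $\|Q_fh\|\le C\operatorname{Lip}(f)\,\|D^{1/2}h\|$.*

*Proof.* For $w\in B$ let
$$\varphi_w(u)=\frac{w-u'-\rho(w)^{1/2}u''}{1-\langle u,w\rangle},$$
where $u'$ is the orthogonal projection of $u$ onto $\mathbb Cw$ and $u''=u-u'$. We use the following standard facts [10, §2.2]. The map $\varphi_w$ is an involution of $B$ that preserves the measure $\rho^{-n-1}dm$. If $z=\varphi_w(u)$, then
$$\rho(u)=\rho(z)\rho(w)/\Delta(z,w)^2.$$
In particular, $|u|$ is symmetric in $z$ and $w$. The definition of $\varphi_w$ gives
$$|w-z|=\frac{|\rho(w)u'+\rho(w)^{1/2}u''|}{|1-\langle u,w\rangle|}\le\frac{2\,\rho(w)^{1/2}\,|u|}{\rho(u)}.$$
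So the kernel of $Q_f$ is bounded in modulus by $2\operatorname{Lip}(f)\,\kappa(z,w)\,\rho(w)^{1/2}$, where $\kappa$ is the symmetric kernel
$$\kappa(z,w)=|u|\,\rho(u)^{\nu/2-1}\big(\rho(z)\rho(w)\big)^{-\nu/2}.$$
Substitute $z=\varphi_w(u)$ and use $\rho(u)\le e^{-|u|^2}$. This gives
$$\int\kappa(z,w)\rho(z)^{-\nu/2}d\mu(z)=\rho(w)^{-\nu/2}\,c_t\int_B|u|\,\rho(u)^{\nu/2-n-2}\,dm(u)\le Ct^{-1/2}\rho(w)^{-\nu/2}.$$
By Schur's test, $\|Q_fh\|^2\le Ct^{-1}\operatorname{Lip}(f)^2\langle T_\rho h,h\rangle$. Finally, $\sum_jZ_j^*Z_j$ acts on $H_k$ as the scalar $(k+n)/(k+\nu)$, so $T_\rho=(t+1)D$. ∎

**Proof of Theorem B.** By (7), $\langle\sigma(f,g)h,h'\rangle=-\langle Q_gh,Q_{\bar f}h'\rangle$. Lemma 4 therefore gives
$$\sigma(f,g)=D^{1/2}XD^{1/2},\qquad\|X\|\le C\operatorname{Lip}(f)\operatorname{Lip}(g).$$
Hence $\|\sigma(f,g)\|_p\le\|X\|\,\|D\|_p$, where
$$\|D\|_p^p\le\sum_{k\ge0}(k+\nu)^{n-1-p}\le Ct^{n-p}.$$
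By Hölder's inequality, the product in (3) is trace class. Moreover, its trace multiplied by $t^{p-n}$ is a multilinear form on $C^1(\overline B)$ that is bounded uniformly in $t$. The right side of (3) is also bounded on $C^1(\overline B)$. So it suffices to treat polynomials.

For polynomials, put $G=\prod_jb(f_j,g_j)$. By Lemma 2(a) and (b), the product in (3) equals $(-1)^pD^pT_G+O_{p+1}$. By Lemma 2(c) and (d), its trace is
$$(-1)^p\int G(z)\sum_{k\ge0}\frac{(\nu)_k}{k!\,(k+\nu)^p}\,|z|^{2k}\,d\mu(z)+O(t^{n-p-1}).\tag{13}$$
Uniformly in $k\ge0$,
$$\frac{(\nu)_k}{(\nu-p)_k}=\prod_{j=1}^p\frac{k+\nu-j}{\nu-j}=\big(1+O(1/t)\big)\frac{(k+\nu)^p}{t^p}.$$
The series in (13) has nonnegative terms. By the binomial series, it therefore equals $(1+O(1/t))\,t^{-p}\rho(z)^{p-\nu}$, uniformly in $z\in B$. Since $\rho^{p-\nu}d\mu=c_t\,\rho^{p-n-1}dm$ and $t^{-n}c_t\to\pi^{-n}$, multiplying (13) by $t^{p-n}$ and letting $t\to\infty$ gives (3). ∎

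## References

1. A. Connes, *Non-commutative differential geometry*, Publ. Math. IHÉS 62 (1985).
2. M. Engliš, K. Guo and G. Zhang, *Toeplitz and Hankel operators and Dixmier traces on the unit ball of $\mathbb C^n$*, Proc. Amer. Math. Soc. 137 (2009), 3669–3678.
3. Q. Fang, Y. Wang and J. Xia, *The Helton–Howe trace formula for submodules*, J. Funct. Anal. 281 (2021), 108997.
4. J. W. Helton and R. E. Howe, *Integral operators: commutators, traces, index and homology*, in Lecture Notes in Math. 345, Springer, 1973, 141–209.
5. J. W. Helton and R. E. Howe, *Traces of commutators of integral operators*, Acta Math. 135 (1975), 271–305.
6. M. Izumi, *A generalized winding number formula for the Witten index of a Toeplitz operator*, arXiv:2501.15436.
7. S. Janson and T. H. Wolff, *Schatten classes and commutators of singular integral operators*, Ark. Mat. 20 (1982), 301–310.
8. R. B. Melrose and V. Nistor, *Homology of pseudodifferential operators I. Manifolds with boundary*, preprint, 1996.
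9. G. Misra, P. Pramanick and K. B. Sinha, *A trace inequality for commuting $d$-tuples of operators*, Integral Equations Operator Theory 94 (2022); arXiv:2012.11115.
10. W. Rudin, *Function Theory in the Unit Ball of $\mathbb C^n$*, Springer, 1980.
11. X. Tang, Y. Wang and D. Zheng, *Helton–Howe trace, Connes–Chern character and quantization*, arXiv:2204.04337.
12. X. Tang, Y. Wang and D. Zheng, *Trace formula of semicommutators*, arXiv:2210.04148.
13. K. Zhu, *Spaces of Holomorphic Functions in the Unit Ball*, Graduate Texts in Math. 226, Springer, 2005.
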